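\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{applemma}{Lemma}
\newtheorem*{appproposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{exu}{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{^{(N)}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nX}{\hat{\mathbf{X}}^{(N)}}
\newcommand{\Y}{\mathbf{Y}^{(N)}}
\newcommand{\nxt}[2]{\mathbf{X}^{[#1,#2]}}
\newcommand{\unt}[2]{\,\mathbf{U}^{[#1,#2]}\,}
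\newcommand{\sw}{\mathsf{w}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sg}{\mathsf{g}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Fluid Model Checking by Shifting Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fluid model checking verifies a CSL formula for a few agents in a large population by checking it on a small time-inhomogeneous Markov chain. Bortolussi and Hillston proved that, for robust formulae, the answer is correct for all sufficiently large populations. Their proof follows the instants at which sub-formulae change truth value, and needs piecewise analytic rates to control them. In this paper we give a short proof that never looks at these instants. We show that a formula in the finite population is trapped between two copies of itself, with slightly shifted thresholds, in the limit model. The argument needs no analyticity, uses a weaker notion of robustness, and gives an explicit bound on the population size. We also show that the thresholds $0$ and $1$ require a proviso, which the original proof uses but the original statement omits.

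\medskip
\noindent\textbf{Keywords:} Stochastic model checking; fluid approximation; fast simulation; Continuous Stochastic Logic; robustness
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fluid approximation replaces a Continuous Time Markov Chain (CTMC) describing $N$ interacting agents by a differential equation whose dimension does not depend on $N$ \cite{Kurtz,DN}. Individual agents remain random in this limit, but they become easy to describe. By the result known as \emph{fast simulation}, a fixed group of agents, with state $Z\N$, behaves with high probability like a small time-inhomogeneous CTMC (ICTMC) $z$, whose rates are read off the solution of the differential equation.

Stochastic model checking, in turn, asks whether a Markov chain satisfies a formula of a logic such as Continuous Stochastic Logic (CSL) \cite{Aziz,Baier}. For population models it quickly runs into state space explosion. Bortolussi and Hillston \cite{BH,BHjournal} proposed to check properties of individual agents on $z$ instead. The main result supporting their method \cite[Theorem~6.3]{BH} says that a \emph{robust} time-bounded CSL formula has the same truth value for $Z\N$ and for $z$, once $N$ is large enough.

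The difficulty lies in nested formulae. The truth of a sub-formula depends on time, and it switches at different instants for $Z\N$ and for $z$. In \cite{BH} these instants are shown to converge. This requires piecewise analytic rates, transversal crossings of the thresholds, a compatibility condition between sub-formulae, separate lemmas for next and until, and a case analysis of the jumps of reachability probabilities.

In this paper we avoid comparing a formula with itself. Let $\phi^-$ and $\phi^+$ be obtained from $\phi$ by making every threshold slightly harder, respectively easier, to meet. We will prove that, for large $N$,
\[
z\models\phi^- \;\Longrightarrow\; Z\N\models\phi \;\Longrightarrow\; z\models\phi^+ .
\]
Robustness makes the two ends equivalent, and the theorem follows. The implications come from a single structural induction, based on two facts:
\begin{itemize}
\item next and until are monotone in their arguments, so an error in a probability can be absorbed by the threshold to which it is compared;
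\item $z$ is unlikely ever to occupy a state at a time when that state is unlikely, so the conditioning in the semantics of $Z\N$ does no harm.
\end{itemize}
The only property of the population model that we use is fast simulation, which is also the starting point of \cite{BH}.

The paper is organized as follows. Section~\ref{sec:related} discusses related work, and Section~\ref{sec:prelim} recalls the models and the logic. Section~\ref{sec:rare} deals with unlikely states. In Section~\ref{sec:csl} we prove the convergence theorem (Theorem~\ref{th:main}), and then extend it to the standard semantics on the full population chain. Section~\ref{sec:conc} concludes. The lemmas are proved in Appendix~\ref{app:proofs}, whose first part contains everything needed for Theorem~\ref{th:main}. Appendix~\ref{app:background} verifies some standard background facts. Numbered results of \cite{BH} refer to the arXiv version.

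\section{Related work}
\label{sec:related}

The closest work is \cite{BH,BHjournal}, from which we take the models, the semantics and the theorem to be proved. Those papers also give a model checking algorithm for ICTMC and study its decidability, a separate question that we do not address. The approach was later extended to rewards \cite{BHrewards} and to properties given by timed automata \cite{BL,BLN}. Latella, Loreti and Massink \cite{LLM} prove asymptotic correctness for bounded PCTL in discrete time, where a formula involves only finitely many instants and there are no switching times to control.

Shifting thresholds is a known idea in the theory of approximate bisimulation. Desharnais, Laviolette and Tracol \cite{DLT} characterise approximate bisimilarity by a logic with relaxed bounds. D'Innocenzo, Abate and Katoen \cite{DAK} introduce strengthened and relaxed PCTL formulae, and use them to show that robust formulae are preserved between approximately bisimilar discrete-time chains. Bartoletti, Murgia and Zunino \cite{BMZ} shift all thresholds by the same amount, reversing the direction under negation, exactly as we do below. For CTMC, Spork \emph{et al.}\ \cite{Spork} bound the difference in timed reachability between approximately bisimilar states. To the best of our knowledge, threshold shifting has not been applied to the convergence theorem of \cite{BH}. The results just cited compare Markov chains state by state, so they do not apply as they stand: $Z\N$ is not Markov, and it need not resemble $z$ from every state and time. Section~\ref{sec:rare} closes this gap.

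\section{Preliminaries}
\label{sec:prelim}

In this section we fix the class of models, recall fast simulation, and define the logic.

\subsection{Modelling Language}

There are $N$ agents, each with state in $S=\{1,\dots,n\}$. We write $X_i$ for the number of agents in state $i$, and $\nX=(X_1,\dots,X_n)/N$ for the occupancy measure, which lies in the unit simplex. The dynamics is given by finitely many transitions $\tau$. Each has a multi-set of rules $i\to j$, with multiplicities $m_{\tau,i\to j}$, and a rate $r\N_\tau(X_1,\dots,X_n)$, which vanishes when the required agents are not available. When $\tau$ fires, its participants are drawn uniformly among the agents in the required states, and the vector of counts changes by a fixed vector $\vv_\tau$.

As in \cite[Section~3.3]{BH}, rates per agent converge to Lipschitz functions. For each $\tau$ there is a limit rate $f_\tau$, which factorises as $f_\tau(\xi)=\xi_i f^i_\tau(\xi)$, with $f^i_\tau$ Lipschitz, for every $i$ on the left of a rule of $\tau$. Moreover
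\[
\alpha_N=\max\left|\frac{r\N_\tau(N\xi)}{N\xi_i}-f^i_\tau(\xi)\right|\longrightarrow 0,
\]
the maximum being over such $\tau$ and $i$ and over the states $\xi$ of $\nX$ with $\xi_i>0$.\footnote{In \cite{BH} the mode of this convergence is not specified. We use uniformity only to justify fast simulation. Theorem~\ref{th:main} holds whenever \eqref{eq:FS} below holds and $z$ has bounded rates on bounded time intervals.}

\begin{exu}
Our running example is a pool of clients, who can be waiting ($\sw$), done ($\sd$), impatient ($\si$) or gone ($\sg$). Let $\xi_\sd$ be the fraction that is done. Each client moves from $\sw$ to $\sd$ at rate $1$, from $\sw$ to $\si$ at rate $\max\{\xi_\sd-\frac12,0\}$, and from $\si$ to $\sg$ at rate $\xi_\sd$. All clients start in $\sw$, and we observe one of them.
\end{exu}

\subsection{Deterministic limit and fast simulation}

Let $\x(t)$ solve $\frac{d\x}{dt}=F(\x)=\sum_\tau\vv_\tau f_\tau(\x)$, with $\x(0)=\x_0$. Fix $k$ tagged agents, and let $Z\N(t)\in\calS=S^k$ be their state. The pair $\Y=(Z\N,\nX)$ is a finite time-homogeneous CTMC, but $Z\N$ alone is in general not Markov. The limit process $z$ is the ICTMC on $\calS$ in which the $k$ agents move independently, from $i$ to $j$ at rate $q_{i,j}(\x(t))$, where $q_{i,j}=\sum_\tau m_{\tau,i\to j}f^i_\tau$. Its exit rates are bounded by a constant $\Lambda$. We assume that $\nX(0)\to\x_0$ in probability, and that the law of $Z\N(0)$ converges to the law of $z(0)$.

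The following is a version of the classical results of Kurtz \cite{Kurtz} and of Darling and Norris \cite[Theorems~4.1 and~4.4]{DN}. For completeness, their argument is recalled in Appendix~\ref{app:background}.

\begin{theorem}[Fast simulation]
\label{th:fast}
For each $H<\infty$ there is a constant $c$ with the following property. For every $N$, $t\in[0,H]$ and state $(s,\xi)$ of $\Y$, the chains $\Y$ and $z$, started at time $t$ in $(s,\xi)$ and in $s$, can be coupled so that
\[
\bbE\sup_{t\le u\le H}\|\nX(u)-\x(u)\|+\bbP\{Z\N\neq z\text{ somewhere in }[t,H]\}
\le c\bigl(\|\xi-\x(t)\|+\alpha_N+N^{-1/2}\bigr).
\]
\end{theorem}

Taking $t=0$ and averaging over the initial state, we obtain convergence in total variation:
\begin{equation}
\label{eq:FS}
\eps_N=\sup_A\bigl|\bbP\{Z\N\in A\}-\bbP\{z\in A\}\bigr|\longrightarrow0,
\end{equation}
where $A$ ranges over the measurable sets of paths determined by their restriction to $[0,H]$.

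\subsection{Continuous Stochastic Logic}
\label{sec:logic}

A path $\sigma:[0,\infty)\to\calS$ is a right-continuous step function, with finitely many jumps in bounded intervals. States are labelled by atomic propositions $a$. Time-bounded state and path formulae are given by
\[
\phi::=a\mid\neg\phi\mid\phi_1\wedge\phi_2\mid\calP_{\rhd p}(\psi),
\qquad
\psi::=\nxt{T_1}{T_2}\phi\mid\phi_1\unt{T_1}{T_2}\phi_2,
\]
with $\rhd\in\{>,\ge\}$ and $0\le T_1\le T_2<\infty$. We treat $\calP_{<p}$ and $\calP_{\le p}$ as abbreviations for $\neg\calP_{\ge p}$ and $\neg\calP_{>p}$. For a process $Z$ on $\calS$, the relation $s,t\models_Z\phi$ has the usual clauses for atoms and boolean operators, together with:
\begin{itemize}
\item $\sigma,t\models_Z\nxt{T_1}{T_2}\phi$ if the first jump of $\sigma$ after $t$ occurs at a time $u\in[t+T_1,t+T_2]$, and $\sigma(u),u\models_Z\phi$;
\item $\sigma,t\models_Z\phi_1\unt{T_1}{T_2}\phi_2$ if there is $u\in[t+T_1,t+T_2]$ with $\sigma(u),u\models_Z\phi_2$, and $\sigma(u'),u'\models_Z\phi_1$ for all $u'\in[t,u)$;
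\item $s,t\models_Z\calP_{\rhd p}(\psi)$ if $P_Z(\psi;s,t)\rhd p$, where $P_Z(\psi;s,t)=\bbP\{Z,t\models_Z\psi\mid Z(t)=s\}$.
\end{itemize}
Conditioning on the current state is the semantics given to $Z\N$ in \cite[Section~5.1]{BH}. If the conditioning event is null, then for $z$ we start the chain in $s$ at time $t$. For $Z\N$ any measurable convention will do, since such values play no role below. All these sets of paths are measurable (see Appendix~\ref{app:background}).

The \emph{depth} $d(\phi)$ is the largest number of nested operators $\calP$ in $\phi$. The \emph{horizon} $h(\phi)$ is the largest sum of upper time bounds $T_2$ along a chain of nested path operators.

\section{Reachability of Rare States}
\label{sec:rare}

In this section we deal with the conditioning in the definition of $P_Z$. Let $\pi_s(t)=\bbP\{z(t)=s\}$, and call the point $(s,t)$ \emph{$\eta$-rare} if $\pi_s(t)\le\eta$. Conditioning on a rare point can push the whole population away from its fluid limit.

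\begin{exu}
In the running example $x_\sd(t)\le t$, so $z$ cannot become impatient before time $\frac12$. For $N\ge3$, instead, the event $Z\N(0.1)=\si$ has positive probability, and it forces $\xi_\sd>\frac12$ from then on. Hence the probability of $\nxt{0}{0.1}\sg$ at the point $(\si,0.1)$ is at least $1-e^{-0.05}$ for $Z\N$, and at most $1-e^{-0.02}$ for $z$.
\end{exu}

Path probabilities therefore need not converge at every point. Fortunately, the points to be excluded are seldom visited, even though there may be a continuum of them.

\begin{lemma}
\label{lem:rare}
Let $C=|\calS|e^{\Lambda H}$. For every $\eta\ge0$, the probability that $(z(t),t)$ is $\eta$-rare for some $t\le H$ is at most $C\eta$.
\end{lemma}

The reason is that a chain which enters $s$ has a fair chance of staying there until the last time at which $s$ is rare.

\section{CSL Model Checking}
\label{sec:csl}

We first introduce shifted and robust formulae, and then prove convergence. At the end of the section we compare the semantics for $Z\N$ with the standard one for $\Y$.

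\subsection{Robust formulae}

We write $\phi=\phi(\p)$, where $\p\in[0,1]^m$ lists the thresholds of the $m$ occurrences of $\calP$ in $\phi$.

\begin{definition}[after \cite{DAK,BMZ}]
\label{def:shift}
Fix $\delta>0$. The formula $\phi^+$ is obtained from $\phi$ by lowering by $\delta$ each threshold that lies under an even number of negations, and raising the others by $\delta$. The formula $\phi^-$ is obtained by the opposite shifts. Equivalently, $a^\pm=a$, the operation $\pm$ commutes with $\wedge$, $\mathbf X$ and $\mathbf U$, and
\[
(\neg\phi)^\pm=\neg(\phi^\mp),\qquad \bigl(\calP_{\rhd p}(\psi)\bigr)^\pm=\calP_{\rhd\, p\mp\delta}(\psi^\pm).
\]
\end{definition}

A shifted threshold may leave $[0,1]$, in which case its sub-formula is constantly true or constantly false.

When $\phi$ is checked at $(s,0)$, a sub-formula outside all path operators is \emph{evaluated} only at $(s,0)$. Any other sub-formula is evaluated on $\calS\times[0,T]$, where $T$ is the sum of the upper time bounds of the path operators around it.

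\begin{definition}
\label{def:robust}
The formula $\phi(\p)$ is \emph{robust at $s$} if
\begin{enumerate}
\item[(R1)] the truth value of $s,0\models_z\phi(\q)$ is constant for $\q$ in a neighbourhood of $\p$ in $[0,1]^m$;
\item[(R2)] for each sub-formula $\calP_{>0}(\psi)$ or $\calP_{\ge1}(\psi)$, the probability $P_z(\psi;\cdot,\cdot)$ differs from the threshold wherever the sub-formula is evaluated.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:robust}
Condition (R1) is the first of the three conditions in \cite[Definition~6.1]{BH}. The other two constrain the switching times of sub-formulae, and we drop them. Condition (R2) is empty when all thresholds lie in $(0,1)$. For the thresholds $0$ and $1$, it is part of robustness as the proofs in \cite{BH} use the term. For an outermost operator, the proof of Theorem~6.3 there takes the probability at time $0$ to differ from the threshold. For a nested operator, robustness is taken to mean that the probability crosses the threshold whenever it meets it (see the proof of Theorem~6.1 there), and a probability cannot cross $0$ or $1$.
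\end{remark}

The printed definition in \cite{BH} does not itself imply (R2), and without such a proviso the theorem is false.

\begin{exu}
Let $\phi(p)=\calP_{>p}(\nxt{0}{0.1}\si)$. For $z$, the path formula has probability $0$ from every state at time $0$, so $\phi(p)$ is false for all $p\in[0,1]$. As there is no nesting, $\phi(0)$ meets the three printed conditions. Yet $\sw,0\models_{Z\N}\phi(0)$ for every $N\ge3$.
\end{exu}

We use robustness only through the following lemma. It is immediate from (R1) when all thresholds lie in $(0,1)$.

\begin{lemma}
\label{lem:margin}
If $\phi$ is robust at $s$, there is $\delta\in(0,1]$ such that $\phi^-$, $\phi$ and $\phi^+$ have the same truth value for $z$ at $(s,0)$.
\end{lemma}

We call such a $\delta$ a \emph{margin} of $\phi$ at $s$.

\subsection{Convergence for CSL formulae}

The next lemma is the core of the proof. It holds for all formulae, robust or not, and for any process close to $z$, Markov or not.

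\begin{lemma}
\label{lem:sandwich}
Let $Z$ be a process on $\calS$ whose law on $[0,H]$ is within total variation distance $\eps$ of that of $z$. Let $\delta\in(0,1]$ and $K=(C+2)/\delta$. For every formula $\phi$ and every point $(s,t)$ with $t+h(\phi)\le H$ and $\pi_s(t)>K^{d(\phi)}\eps$,
\begin{equation}
\label{eq:sandwich}
s,t\models_z\phi^-\;\Longrightarrow\;s,t\models_Z\phi\;\Longrightarrow\;s,t\models_z\phi^+ .
\end{equation}
\end{lemma}

\begin{theorem}
\label{th:main}
Let $\phi$ be robust at $s$, and let the tagged agents start in $s$ or, more generally, let $\pi_s(0)>0$. Then there is $N_0$ such that, for all $N\ge N_0$,
\[
s,0\models_{Z\N}\phi\iff s,0\models_z\phi .
\]
More precisely, if $H=h(\phi)$ and $\delta$ is a margin of $\phi$ at $s$, the equivalence holds as soon as
\begin{equation}
\label{eq:bound}
\eps_N<\pi_s(0)\left(\frac{\delta}{C+2}\right)^{d(\phi)} .
\end{equation}
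\end{theorem}

\begin{proof}
A margin exists by Lemma~\ref{lem:margin}, and \eqref{eq:bound} holds for large $N$ by \eqref{eq:FS}. Under \eqref{eq:bound}, Lemma~\ref{lem:sandwich} applies to $Z\N$ at $(s,0)$. Both ends of \eqref{eq:sandwich} are equivalent to $s,0\models_z\phi$, hence so is the middle.
\end{proof}

Since $\calS$ is finite, one $N_0$ serves for all initial states at which $\phi$ is robust. In view of Remark~\ref{rem:robust}, this proves \cite[Theorem~6.3]{BH}, without its analyticity assumption. If $\alpha_N$ and the errors in the initial conditions are $O(N^{-1/2})$, then so is $\eps_N$. In that case \eqref{eq:bound} gives $N_0=O(\delta^{-2d(\phi)})$ as the thresholds, and with them the margin, vary.

Monotonicity also shows that the hypothesis of the theorem is almost always satisfied. This is the counterpart of \cite[Theorem~6.2]{BH}.

\begin{proposition}
\label{prop:generic}
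For every $\phi$ and $s$, the set of $\p\in(0,1)^m$ such that $\phi(\p)$ is robust at $s$ is open and has Lebesgue measure $1$.
\end{proposition}

\subsection{Comparison of CSL model checking for $Z\N$ and $\Y$}

A formula can also be interpreted on the homogeneous chain $\Y$ in the standard way. Truth then depends on the state $(s,\xi)$, and not on time. Atomic propositions refer to $s$, and the next operator refers to the next jump of the tagged agents. The same induction works here, with closeness to the fluid trajectory in place of non-rarity.

\begin{lemma}
\label{lem:space}
For every $\phi$, $\delta>0$ and $H$, there are $\rho>0$ and $N_0$ such that, for $N\ge N_0$, $t+h(\phi)\le H$, and every state $(s,\xi)$ of $\Y$ with $\|\xi-\x(t)\|\le\rho$,
\[
s,t\models_z\phi^-\;\Longrightarrow\;s,\xi\models_{\Y}\phi\;\Longrightarrow\;s,t\models_z\phi^+ .
\]
\end{lemma}

We thus recover \cite[Theorem~6.4]{BH}, again with no analyticity.

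\begin{theorem}
\label{th:space}
Under the hypotheses of Theorem~\ref{th:main}, let $(s,\xi_N)$ be states of $\Y$ with $\xi_N\to\x_0$. Then, for all sufficiently large $N$,
\[
s,\xi_N\models_{\Y}\phi\iff s,0\models_z\phi\iff s,0\models_{Z\N}\phi .
\]
\end{theorem}

\begin{proof}
For the first equivalence, apply Lemma~\ref{lem:space} with $t=0$ and with $\delta$ a margin. The second is Theorem~\ref{th:main}.
\end{proof}

\section{Conclusions}
\label{sec:conc}

We have shown that the asymptotic correctness of fluid model checking follows from fast simulation, the monotonicity of CSL, and an elementary bound on visits to rare states. Analytic rates remain useful for computing the satisfaction sets of $z$, but they play no part in convergence.

Two questions are left open. We do not know whether the exponent $d(\phi)$ in \eqref{eq:bound} can be lowered for population models. Also, steady state and time-unbounded operators are outside the scope of the proof, because \eqref{eq:FS} concerns a finite horizon.

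\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Convergence for CSL formulae}

\begin{applemma}[\ref{lem:rare}]
The probability that $(z(t),t)$ is $\eta$-rare for some $t\le H$ is at most $C\eta$, where $C=|\calS|e^{\Lambda H}$.
\end{applemma}

\begin{proof}
Fix a state $s$ that is $\eta$-rare at some time in $[0,H]$. Since $\pi_s$ is continuous, there is a last such time $t_s$. If $z$ hits $s$ by time $t_s$, then by the strong Markov property it stays there until $t_s$ with probability at least $e^{-\Lambda H}$. Hence
\[
e^{-\Lambda H}\,\bbP\{z\text{ hits }s\text{ by time }t_s\}\le\pi_s(t_s)\le\eta .
\]
Now sum over $s$.
\end{proof}

\begin{applemma}[\ref{lem:margin}]
If $\phi$ is robust at $s$, there is $\delta\in(0,1]$ such that $\phi^-$, $\phi$ and $\phi^+$ have the same truth value for $z$ at $(s,0)$.
\end{applemma}

\begin{proof}
Choose $\delta$ so small that (R1) covers every $\q\in[0,1]^m$ with $\|\q-\p\|_\infty\le\delta$, and that no threshold in $(0,1)$ is shifted out of $[0,1]$. If all thresholds of $\phi^\pm$ lie in $[0,1]$, we are done.

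Otherwise, consider the outermost sub-formulae of $\phi^\pm$ whose threshold lies outside $[0,1]$. One with threshold $-\delta$ is constantly true. Its original has threshold $0$, and is true wherever it is evaluated: trivially for $\ge$, and by (R2) for $>$. Likewise, one with threshold $1+\delta$ is constantly false, and so is its original wherever it is evaluated. Replacing these sub-formulae by their originals therefore preserves the truth value of $\phi^\pm$ at $(s,0)$. It produces a formula $\phi(\q)$ covered by (R1).
\end{proof}

\begin{applemma}[\ref{lem:sandwich}]
Let the laws of $Z$ and $z$ on $[0,H]$ be within total variation distance $\eps$, let $\delta\in(0,1]$, and let $K=(C+2)/\delta$. If $t+h(\phi)\le H$ and $\pi_s(t)>K^{d(\phi)}\eps$, then
\[
s,t\models_z\phi^-\;\Longrightarrow\;s,t\models_Z\phi\;\Longrightarrow\;s,t\models_z\phi^+ .
\]
\end{applemma}

\begin{proof}
We use structural induction on $\phi$. Note that $K\ge1$.

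\medskip\noindent\textbf{Atoms and boolean operators.} Atoms do not depend on the process. Conjunction preserves both implications. Negation exchanges them by contraposition, since $(\neg\phi)^\pm=\neg(\phi^\mp)$.

\medskip\noindent\textbf{Next and until.} Let $\phi=\calP_{\rhd p}(\psi)$ have depth $d$, and let $\mu$ and $\nu$ be the laws of $Z$ and $z$. Consider three sets of paths, all determined by the restriction to $[0,H]$:
\begin{gather*}
A=\{\sigma\mid\sigma,t\models_Z\psi\},\qquad B=\{\sigma\mid\sigma(t)=s\},\\
R=\{\sigma\mid(\sigma(u),u)\text{ is }K^{d-1}\eps\text{-rare for some }u\le H\}.
\end{gather*}
Write $\pi=\nu(B)=\pi_s(t)$. Since $\pi>\eps$, we have $\mu(B)>0$, and $P_Z(\psi;s,t)=\mu(A\mid B)$. The identity
\[
\pi\,\bigl(\mu(A\mid B)-\nu(A\mid B)\bigr)=\bigl(\mu(A\cap B)-\nu(A\cap B)\bigr)+\mu(A\mid B)\bigl(\nu(B)-\mu(B)\bigr)
\]
gives
\begin{equation}
\label{eq:cond}
\bigl|P_Z(\psi;s,t)-\nu(A\mid B)\bigr|\le 2\eps/\pi .
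\end{equation}

If $\sigma\notin R$, the inductive hypothesis applies to the arguments of $\psi$ at every point $(\sigma(u),u)$ with $u\in[t,t+T_2]$. Next and until inspect only these points, and they are monotone in their arguments. Hence, for $\sigma\notin R$,
\begin{equation}
\label{eq:path}
\sigma,t\models_z\psi^-\;\Longrightarrow\;\sigma\in A\;\Longrightarrow\;\sigma,t\models_z\psi^+ .
\end{equation}
By Lemma~\ref{lem:rare}, $\nu(R\mid B)\le CK^{d-1}\eps/\pi$. This error and the one in \eqref{eq:cond} add up to at most
\[
(C+2)K^{d-1}\eps/\pi=\delta K^d\eps/\pi\le\delta .
\]
Taking $\nu(\cdot\mid B)$-probabilities in \eqref{eq:path} and using \eqref{eq:cond}, we obtain
\begin{equation}
\label{eq:prob}
P_z(\psi^-;s,t)-\delta\;\le\;P_Z(\psi;s,t)\;\le\;P_z(\psi^+;s,t)+\delta .
\end{equation}
Thus $P_z(\psi^-;s,t)\rhd p+\delta$ implies $P_Z(\psi;s,t)\rhd p$, which in turn implies $P_z(\psi^+;s,t)\rhd p-\delta$.
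\end{proof}

\subsection{Robust thresholds}

\begin{appproposition}[\ref{prop:generic}]
The set of $\p\in(0,1)^m$ such that $\phi(\p)$ is robust at $s$ is open and has Lebesgue measure $1$.
\end{appproposition}

\begin{proof}
Only (R1) is at stake, and it is an open condition. Let $\vv\in\{-1,1\}^m$ be such that $\phi(\p)^\pm=\phi(\p\pm\delta\vv)$. By structural induction, moving the $i$-th threshold in the direction $v_i$ never turns $\phi$ from true to false. Hence, along a line parallel to $\vv$, the truth value at $(s,0)$ changes at no more than one point. At any other point $\p$ of the line, $\phi(\p-\delta\vv)$ and $\phi(\p+\delta\vv)$ agree for small $\delta$. By monotonicity, the truth value is then constant on the cube having $\p\pm\delta\vv$ as opposite corners, so (R1) holds. The non-robust set is thus relatively closed, and meets each line parallel to $\vv$ at most once. By Fubini's theorem it is null.
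\end{proof}

\subsection{Comparison of CSL model checking for $Z\N$ and $\Y$}

\begin{applemma}[\ref{lem:space}]
There are $\rho>0$ and $N_0$ such that, for $N\ge N_0$, $t+h(\phi)\le H$ and $\|\xi-\x(t)\|\le\rho$,
\[
s,t\models_z\phi^-\;\Longrightarrow\;s,\xi\models_{\Y}\phi\;\Longrightarrow\;s,t\models_z\phi^+ .
\]
\end{applemma}

\begin{proof}
We use structural induction, the boolean cases being as in Lemma~\ref{lem:sandwich}. Let $\phi=\calP_{\rhd p}(\psi)$, and let $\rho'$ and $N_0'$ serve for the arguments of $\psi$. By Theorem~\ref{th:fast} and Markov's inequality, we can choose $\rho$ and $N_0\ge N_0'$ so that the following holds. For $N\ge N_0$ and $\|\xi-\x(t)\|\le\rho$, the chains coupled from time $t$ satisfy $Z\N=z$ and $\|\nX-\x\|\le\rho'$ throughout $[t,H]$, with probability at least $1-\delta$.

On this event the inductive hypothesis applies at every time in $[t,t+T_2]$. So, as in \eqref{eq:path}, $\psi^-$ for $z$ implies $\psi$ for $\Y$, which implies $\psi^+$ for $z$. Taking probabilities gives the analogue of \eqref{eq:prob}, and we conclude in the same way.
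\end{proof}

\section{Background facts}
\label{app:background}

\subsection{Fast simulation}

We prove Theorem~\ref{th:fast} by the method of \cite[Section~4]{DN}. Here $c$ denotes constants that depend only on the model, $k$ and $H$.

The drift of $\nX$ is within $c\alpha_N$ of the Lipschitz field $F$. Its martingale part $M$ has jumps of size $O(1/N)$, occurring at total rate $O(N)$. Doob's inequality gives $\bbE\sup_{[t,H]}\|M\|\le cN^{-1/2}$, and Gronwall's lemma then gives the stated bound on $\bbE\sup_{[t,H]}\|\nX-\x\|$.

For $s'\neq s$, let $a\N_{s,s'}(\xi)$ be the total rate at which $\Y$ moves its first component from $s$ to $s'$ when the second is $\xi$. Let $a_{s,s'}(\xi)$ be the corresponding rate for $k$ independent agents with rates $q_{i,j}(\xi)$. We claim that
\[
\sum_{s'\neq s}\bigl|a\N_{s,s'}(\xi)-a_{s,s'}(\xi)\bigr|\le c(\alpha_N+1/N).
\]
A given agent moves from $i$ to $j$ at a rate within $c\alpha_N$ of $q_{i,j}(\xi)$, so it suffices to bound the rate of joint moves. Suppose that $\tau$ can involve two given agents, in states $i$ and $j$. It does so at rate at most
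\[
c\,r\N_\tau/(X_iX_j)\le c\bigl(f^i_\tau(\xi)+\alpha_N\bigr)/X_j .
\]
By moving at most $X_j$ agents we can disable $\tau$ and keep $i$ occupied: empty $j$ into $i$ if $i\ne j$, and leave a single agent in $i$ otherwise. In the resulting state $f^i_\tau\le\alpha_N$. The Lipschitz property gives $f^i_\tau(\xi)\le\alpha_N+cX_j/N$, and the claim follows.

We now couple the chains. While $Z\N=z=s$, abbreviate $a\N=a\N_{s,s'}(\nX(u))$ and $a=a_{s,s'}(\x(u))$. Let $z$ copy a jump of $Z\N$ to $s'$ with probability $\min\{1,a/a\N\}$, and let it jump to $s'$ on its own at rate $\max\{a-a\N,0\}$. Once they have separated, the chains run independently. Both have the correct rates, and they separate at rate
\[
\sum_{s'\ne s}|a\N-a|\le c\bigl(\alpha_N+1/N+\|\nX(u)-\x(u)\|\bigr).
\]
Integrating over $[t,H]$ and taking expectations completes the proof. \qed

\subsection{Measurability}

We check by induction that the set of times at which a formula holds in a given state is Borel. For a Borel set $V$ of times, the exit time $e_V(u)=\inf\{u'\ge u\mid u'\notin V\}$ is monotone, hence Borel, and $[u,u')\subseteq V$ if and only if $u'\le e_V(u)$. The condition that $V$ meets an open interval is open in the endpoints of the interval, so it is Borel for intervals of any type.

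An until formula holds if, for some sojourn of $\sigma$, the earlier sojourns (from time $t$ on) lie in the satisfaction sets of $\phi_1$, and the satisfaction set of $\phi_2$ meets a certain interval. The endpoints of this interval are built from $t+T_1$, $t+T_2$, the jump times and an exit time, by taking maxima and minima. Hence the set of pairs $(\sigma,t)$ satisfying the formula is Borel. For next this is immediate. By Fubini's theorem, $P_Z(\psi;s,t)$ is then Borel in $t$. \qed

\end{document}
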